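\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\KAP}{\textsc{Kappa}}

\begin{document}
\title{Exact Moment Closure in Stochastic Rewriting:\\ A Classification for Reaction Networks\\ and Undecidability for Polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The semantics of stochastic rewriting attaches to every pattern count a hierarchy of linear ODEs for its moments. We ask when all these hierarchies close after finitely many steps. For mass-action reaction networks, that is, for finitely many molecular species, we give a complete answer, for arbitrary reaction orders and rate constants. All moments exist and close if and only if the network is a cascade of blocks with linear drift and at most quadratic noise, up to one exceptional motif on two species. The criterion can be checked in polynomial time. It implies that for almost all rate constants a feedforward structure, known to be sufficient, is also necessary. The proof extracts from the positivity of the Markov semigroup a valuation for which the generator is bounded. For polymers no effective criterion exists. We show that closure is undecidable for reversible nearest-neighbour \KAP{} models, and that no algorithm can even separate closed models from those in which some average obeys no finite system of polynomial ODEs.
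\end{abstract}

\section{Motivation}

Behr, Krivine, Andersen and Merkle~\cite{BKAM} gave biochemical and organo-chemical rewriting a common semantics as continuous-time Markov chains (CTMCs). In it, the time derivative of the average of a pattern count is the average of a combination of further pattern counts. If differentiating repeatedly produces only finitely many independent observables, the moments can be computed exactly from a finite linear ODE system. Usually it does not, and the conclusion of~\cite{BKAM} singles out this non-closure as a fundamental open challenge.

Earlier work approaches the problem from the side of sufficiency. For graph rewriting there are fragments~\cite{DFFHK}, polynomial jump closure~\cite{BDG}, and procedures that search for a closed system~\cite{DHHS,FJKM}. A search that does not finish proves nothing. For reaction networks, closure is classical when all reactions have order at most one, and Sontag and Singh extended it to nonlinear \emph{feedforward} networks~\cite{SS,Sontag}. It also holds for \emph{polynomial processes}~\cite{CKT,FL}, whose generators do not raise degrees, and for the block-triangular diffusions of Feng, An, Zhan and Xu~\cite{FAZX}. To our knowledge no converse was known once degrees are allowed to rise, even for reaction networks.

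This paper has two purposes. The first is to classify all closed reaction networks (Theorem~\ref{thm:main}). The second is to show that no effective classification extends to rule-based models with unboundedly large molecules (Theorem~\ref{thm:kappa}).

\section{High-level overview of key concepts and results}

\paragraph{Cascades.} Group the species of a network into blocks of species that influence one another. Theorem~\ref{thm:main} says that in a closed network the drift of a block is linear in its own species, with constant coefficients, plus an input from earlier blocks. Nonlinear reactions involving the block's own species may only contribute noise. There is exactly one exception: two species may grow together at a speed equal to the square of a weighted difference of their counts. This exception requires tuned rate constants.

\paragraph{Why necessity is difficult.} Closure gives no a priori bound on the degrees of the auxiliary observables. Terms of high degree can cancel, possibly only after a nonlinear change of variables. Following monomials one by one therefore does not decide the question (Example~\ref{ex:pair}).

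\paragraph{Stable points.} In a closed system all averages of a given observable solve one linear ODE, whatever the initial state. They cannot vary on a short time scale, however many molecules are present. We convert this fact about averages into a fact about individual states: there are infinitely large states at which \emph{every} polynomial has bounded relative drift and bounded relative noise (Theorem~\ref{thm:stable}). The classification then follows by comparing orders of magnitude at such states, using that a reaction can only remove its own reactants.

\paragraph{Polymers.} A chain of agents can hold the tape of a Turing machine. In our encoding all observables close if the machine halts from every configuration, whereas long excursions of its head rule out every finite description by polynomial ODEs.

\section{Stochastic mechanics and closure}

\subsection{Closed systems}

Consider finitely many rewriting rules $R$ with base rates $\kappa_R>0$. The generator acts on functions of the state by
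\[
(Lf)(X)=\sum_R\kappa_R\sum_m\big(f(R_m(X))-f(X)\big),
\]
where $m$ runs over the admissible matches of $R$ into $X$. For a pattern count, $Lf$ is the jump closure of the commutator computed in~\cite{BKAM}. An \emph{observable} is a linear combination of pattern counts; in \KAP{}, patterns may require sites to be free. Products of observables are observables, so moments of all orders are included. We write $P_tf(X)=\mathbb E_X f(X_t)$.

\begin{definition}
A system is \emph{regular} if, from every initial state, its CTMC does not explode and each moment of the size of the state is bounded on bounded time intervals. An observable $f$ \emph{closes} if $f,Lf,L^2f,\dots$ span a finite-dimensional space. A system is \emph{closed} if it is regular and every observable closes.
\end{definition}

Regularity is the usual hypothesis under which the moment equations describe the CTMC. It gives Dynkin's formula $\frac{d}{dt}P_tf=P_tLf$ for all $f$ of polynomial growth.

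\begin{lemma}\label{lem:rigid}
Let $f$ close in a regular system. For every $j\ge0$ there is a constant $C$ such that $|L^jf|\le C\int_0^1|P_tf|\,dt$ at every state.
\end{lemma}
\begin{proof}
Let $m$ be a monic polynomial with $m(L)f=0$. All functions $t\mapsto P_tf(X)$ lie in the finite-dimensional kernel of $m(d/dt)$. On this space the $j$-th derivative at $0$ is bounded by a multiple of the $L^1[0,1]$ norm.
\end{proof}

\subsection{Reaction networks and cascades}

A \emph{reaction network} on species $1,\dots,n$ has states $x\in\N^n$ and finitely many reactions $r$. Each has a source $a_r\in\N^n$, a nonzero jump $v_r\in\mathbb Z^n$ with $a_r+v_r\ge0$, and a rate constant $\kappa_r>0$. We put
\[
\lambda_r=\kappa_r\prod_i x_i(x_i-1)\cdots(x_i-a_{ri}+1),\qquad
\Delta_rf=f(\cdot+v_r)-f,\qquad L=\sum_r\lambda_r\Delta_r .
\]
This is rewriting of discrete typed graphs, and the observables are the polynomials in $x$. The \emph{drift} is $b=\sum_r\lambda_rv_r$. Species $i$ is a \emph{reactant} of $r$ if $a_{ri}>0$, and is \emph{changed} by $r$ if $v_{ri}\ne0$. The \emph{order} of $r$ is $\sum_ia_{ri}$.

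Draw an edge $j\to i$ if some reaction with reactant $j$ changes $i$. The strongly connected components are the \emph{blocks}. For a block $S$, let $U$ be the set of species outside $S$ from which $S$ can be reached. We write $x_S$ for the counts in $S$ and $y$ for the counts in $U$. The \emph{$S$-order} of $r$ is $\sum_{i\in S}a_{ri}$.

A \emph{pair term} on distinct species $i,j$ is a vector field $q^2p$ with
\[
p=p_ie_i+p_je_j,\qquad p_i,p_j>0,\qquad q=p_jx_i-p_ix_j .
\]

\begin{definition}
A network is a \emph{cascade} if every block $S$ satisfies the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item A reaction that changes a species of $S$ has $S$-order at most $2$. If its $S$-order is $2$, it has no reactant outside $S$.
\item The drift on $S$ is $b_S=Ax_S+c(y)+\sum_Eq_E^2p_E$. Here $A$ is a constant matrix, $c$ is a polynomial vector, and the sum consists of pair terms on disjoint pairs $E\subseteq S$ (possibly none).
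\item If $r$ has order at least $2$ and a reactant in $S$, then $q_E(A^kv_r|_S)=0$ for all $E$ and all $0\le k<|S|$.
\end{enumerate}
\end{definition}

A \emph{weighted degree} on polynomials is given by a basis $\xi_1,\dots,\xi_n$ of the linear forms and positive integer weights $w_1,\dots,w_n$.

\begin{theorem}[Classification]\label{thm:main}
For a reaction network the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item it is closed;
\item it is a cascade;
\item there is a weighted degree that $L$ does not raise.
\end{enumerate}
\end{theorem}

In particular, in a closed network the moments of order $k$ close among those of order $O(k)$.

\begin{example}\label{ex:pair}
The reactions $X_1+X_2\to2X_1$ and $X_1+X_2\to2X_2$ at equal rates form a cascade with zero drift. A cascade with a pair term is
\[
2X_1\to3X_1+X_2,\quad 2X_2\to X_1+3X_2,\quad X_1+X_2\xrightarrow{2}\varnothing,\quad
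\varnothing\rightleftharpoons X_1,\quad X_2\to\varnothing,
\]
where unmarked rates are $1$. For $q=x_1-x_2$ and $s=x_1+x_2$ we find
\[
Lq=1-q,\qquad Ls=2q^2-3s+1,\qquad L(q^2)=-2q^2+2q+s+1 .
\]
This network is neither feedforward nor a polynomial process in the species counts. Expanding monomial by monomial never terminates, since $L(x_1^k)$ contains $x_1^{k+1}$.
\end{example}

\section{Cascades are closed}

For a block $S$ of a cascade, let $W_S$ be the span of the linear forms $q_E\circ A^k$. By Cayley--Hamilton, (C3) holds for all forms in $W_S$. If $i\in E$, then $p_E$ is proportional to the coefficient of $x_i^2$ in $b_S$. This is a combination of jumps of reactions with source $2e_i$, so $W_S$ annihilates every $p_E$.

\begin{proof}[Proof of (ii)$\Rightarrow$(iii)$\Rightarrow$(i)]
Treat the blocks in topological order. Give a basis of $W_S$ the weight $w_S$, and complete it to a basis of the forms in $x_S$ by forms of weight $2w_S$. Choose $w_S$ larger than the weighted degree in $y$ of every rate. By (C1)--(C3), each basis form $\xi$ of weight $w$ satisfies
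\[
\deg L\xi\le w,\qquad \deg\lambda_r\le2w\quad\text{whenever }\xi(v_r)\ne0 .
\]
Expand $\Delta_r$ by Taylor's formula in the coordinates $\xi$. The first inequality shows that the first-order part of $L$ does not raise the weighted degree. The second shows the same for each term of higher order. This proves (iii).

Under (iii), every polynomial closes. Let $M$ be a common multiple of the weights and $h=1+\sum_k\xi_k^{2M/w_k}$. Then $|Lh|\le Ch$. Stopping the chain on leaving finite sets and applying Gronwall's lemma gives non-explosion and $P_th\le e^{Ct}h$. With $\rho=1+\max_k|\xi_k|^{1/w_k}$ we obtain
\begin{equation}\label{eq:mom}
P_t(\rho^m)\le C_me^{C_mt}\rho^m\qquad(m\ge1),
\end{equation}
so the network is regular.
\end{proof}

The proof of the converse will use one more property of this degree.

\begin{lemma}\label{lem:pos}
For the weighted degree just constructed, the top-degree parts of $x_1,\dots,x_n$ are simultaneously positive at some point.
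\end{lemma}
\begin{proof}
It suffices that each $W_S$ vanishes on a strictly positive vector. By Stiemke's lemma~\cite{Stiemke}, this holds unless $W_S$ contains a nonzero form with nonnegative coefficients. Suppose that $\eta$ is such a form, of maximal support $Z$. Then $S$ contains a pair, and $Z$ avoids all pairs because $\eta(p_E)=0$. Thus $Z\ne S$.

Let $k\in Z$. A reaction that changes $k$ without having it as a reactant increases $k$, so its contribution to $b_k$ cannot cancel. By (C2) it has order $1$ or $S$-order $0$. Moreover $A_{kl}\ge0$ for $l\ne k$. Hence $\eta\circ A+C\eta\in W_S$ is nonnegative for large $C$, and maximality gives $A_{kl}=0$ for $k\in Z$, $l\in S\setminus Z$.

As $S$ is strongly connected, some reaction $r$ with a reactant in $S\setminus Z$ changes a species of $Z$. We have just excluded order $1$, so $\eta(v_r)=0$ by (C3). Then $r$ changes two species of $Z$, and both must be reactants. Its $S$-order is at least $3$, contrary to (C1).
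\end{proof}

\section{Closed networks are cascades}\label{sec:nec}

Fix a closed network and a block $S$. Reactions that change $S\cup U$ have all their reactants in $S\cup U$. Discarding the other species, and the reactions that become trivial, leaves a closed network. We work in this network from now on. By induction over the blocks, the network on $U$ is a cascade. Only reactions of $S$-order $0$ change $y$.

\subsection{Stable points}

Let $\mathbb F\supseteq\R$ be an ordered field and $\cO\supseteq\R$ a convex subring, whose elements we call \emph{bounded}. Write $\alpha\lesssim\beta$ if $\alpha\in\cO\beta$, and $\alpha\asymp\beta$ if also $\beta\lesssim\alpha$. These relations ignore signs. When a point $x^*\in\mathbb F^n$ is fixed, polynomials in such estimates stand for their values at $x^*$.

\begin{definition}
The data $(\mathbb F,\cO,x^*)$ form a \emph{stable point} if
\begin{enumerate}[label=(S\arabic*)]
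\item every $x_i$ is positive and unbounded;
\item $f\gtrsim1$ for every nonzero real polynomial $f$;
\item $Lf\lesssim f$ and $\lambda_r(\Delta_rf)^2\lesssim f^2$ for every real polynomial $f$ and every $r$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:stable}
In the setting of this section, every nonconstant polynomial is unbounded at some stable point.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:stable}.
\end{proof}

Fix any stable point, and call an operator $D$ \emph{bounded} if $Df\lesssim f$ for all $f$. By (S1), $\lambda_r\asymp x^{a_r}\gtrsim1$, so $\Delta_r$ is bounded. The derivation $\partial_r=v_r\cdot\nabla$ equals $\log(1+\Delta_r)$, a finite sum on each polynomial. Hence $\lambda_r(\partial_rf)^2\lesssim f^2$. Applying this twice shows that $\lambda_r\partial_r^2$ is bounded. Therefore
\[
b\cdot\nabla=L-\sum_r\sum_{k\ge2}\lambda_r\partial_r^k/k!
\]
is bounded too. Taking $f=x_i$ in (S3) gives
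\begin{equation}\label{eq:basic}
b_i\lesssim x_i,\qquad x^{a_r}\lesssim x_i^2\quad\text{if $r$ changes $i$}.
\end{equation}
In particular, a reaction that changes $i$ has $a_{ri}\le1$ or $a_r=2e_i$.

Put $\theta=\operatorname{div}b$ and $\Lambda=1+|\theta(x^*)|$. Our aim is to show that $\Lambda$ is bounded. We start with a weaker estimate.

\begin{lemma}\label{lem:div}
We have $\Lambda^k\lesssim x_i$ for all $i\in S$ and $k\ge1$.
\end{lemma}
\begin{proof}
Assume that $\theta$ is unbounded. Let $v_{r_1},\dots,v_{r_d}$ be a basis of the span $V$ of the jumps, and let $\Theta=\partial_{r_1}\wedge\dots\wedge\partial_{r_d}$. Since $b$ takes values in $V$, the $k$-th Lie derivative of $\Theta$ along $b$ is $f_k\Theta$, where
\[
f_0=1,\qquad f_{k+1}=b\cdot\nabla f_k-\theta f_k .
\]
Thus $f_k\asymp\theta^k$. By Leibniz's rule, $f_k\Theta$ is also a sum of wedge products of iterated commutators of bounded derivations. Pair it with a coordinate $d$-form that does not vanish on $\Theta$. This gives $\theta^k\lesssim x_1\cdots x_n$. By~\eqref{eq:basic}, $x_j\lesssim x_l^2$ along each edge $j\to l$, and every species has a path to $i$. So $\theta^k\lesssim x_i^C$ for an integer $C$ independent of $k$. Replace $k$ by $Ck$.
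\end{proof}

It follows that $x_i/\Lambda^k$ is unbounded for all $i\in S$ and all $k$.

\subsection{The shape of the drift}

For $i\in S$, let $\beta_i$ be the coefficient of $x_i^2$ in $b_i$.

\begin{lemma}\label{lem:pairs}
The species $i\in S$ with $\beta_i>0$ split into disjoint pairs $E=\{i,j\}$. For each pair, $x_i\asymp x_j$ at every stable point, and the terms in $x_i^2$, $x_ix_j$, $x_j^2$ of $(b_i,b_j)$ form a pair term.
\end{lemma}
\begin{proof}
Let $\beta_i>0$, and let $I$ consist of the $j\in S$ with $x_j\asymp x_i$ at every stable point. Call $r$ \emph{internal} if $a_r=e_j+e_k$ with $j,k\in I$. Put
\[
Q=\sum_{r\text{ internal}}\kappa_rx^{a_r}v_r|_I,\qquad V_I=\operatorname{span}\{v_r|_I: r\text{ internal}\}.
\]
For internal $r$ and $j\in I$ we have $x_i^2(\partial_rb_j)^2\lesssim b_j^2\lesssim x_i^2$ at every stable point. By Theorem~\ref{thm:stable}, $\partial_rb_j$ is constant.

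For $k\in I$, the coefficient of $x_k$ in $\partial_rb_j$ comes from reactions $r'$ that change $j$ and have $a_{r'}\ge e_k+e_l$ for some $l$ changed by $r$. By~\eqref{eq:basic}, $x_l\gtrsim x_i$ and $x^{a_{r'}}\lesssim x_i^2$ at every stable point. Thus $l\in I$ and $r'$ is internal. We conclude that $\partial_rQ_j=0$. So $Q$ takes values in $V_I$ and is invariant under translations by $V_I$.

The vector $Q(e_i)\in V_I$ is nonnegative, with $i$-th entry $\beta_i$. Hence the cone $V_I\cap\R^I_{\ge0}$ has an extreme ray, spanned by $p$ say, with $p_i>0$. For its support $J$ we have $V_I\cap\R^J=\R p$. A monomial with negative coefficient in $Q_k$ must contain $x_k$, because only reactants are removed. Since $Q(p)=Q(0)=0$, it follows that $Q_k$ vanishes on $\R^J$ for $k\notin J$. Therefore $Q=\varphi\,p$ on $\R^J$, for a quadratic form $\varphi$ with $\varphi(e_i)>0=\varphi(p)$.

Thus $J\ne\{i\}$, and some monomial of $\varphi$ has a negative coefficient. This monomial contains $x_k$ for every $k\in J$, so $J=\{i,j\}$. By translation invariance, $\varphi$ is a positive multiple of $(p_jx_i-p_ix_j)^2$, and rescaling $p$ gives a pair term. Finally $\beta_j>0$, and both $Q(e_i)$ and $Q(e_j)$ have support $\{i,j\}$. So the pairs are disjoint.
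\end{proof}

Let $\pi=\sum_Eq_E^2p_E$ be the sum of these pair terms. Its components are nonnegative and its divergence is zero.

\begin{lemma}\label{lem:shape}
Every reaction has $S$-order at most $2$, and $b_S=\pi+A(y)x_S+c(y)$ with polynomial $A$ and $c$. The difference $\theta-\operatorname{tr}A$ is constant. At every stable point,
\begin{equation}\label{eq:shape}
A_{il}x_l\lesssim\Lambda x_i,\qquad \pi_i\lesssim\Lambda x_i,\qquad x_l\lesssim\Lambda^nx_i\qquad(i,l\in S).
\end{equation}
\end{lemma}
\begin{proof}
For $i\in S$, sort the terms of $b_i$ by their sources:
\[
b_i=\pi_i-\beta_i^-x_i^2+\varepsilon_i+x_iG_i+B_i,\qquad \beta_i^-=\max(-\beta_i,0).
\]
The first three summands account for the source $2e_i$ and, if $i$ has a partner $j$, for $e_i+e_j$ and $2e_j$. The linear form $\varepsilon_i\lesssim x_i$ comes from the falling factorials. The polynomial $G_i$ does not involve $x_i$. The sum $B_i$ collects the remaining terms $\lambda_rv_{ri}$ with $a_{ri}=0$, each of which is nonnegative. Since $b_i/x_i$ is bounded,
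\[
\frac{\partial(b_i-\pi_i)}{\partial x_i}\equiv-\frac{\pi_i+B_i+\beta_i^-x_i^2}{x_i}\pmod{\cO}.
\]
The left sides sum to $\theta$ up to a constant, by (C2) for the blocks of $U$. The right sides all have the same sign. Hence $\pi_i$, $B_i$ and $\beta_i^-x_i^2$ are $\lesssim\Lambda x_i$, and $G_i\lesssim\Lambda$. Lemma~\ref{lem:div} forces $\beta_i^-=0$.

Let $r$ give an edge $l\to i$ in $S$, with $l\ne i$. If $i$ is a reactant, then $x_l\lesssim x_i$ by~\eqref{eq:basic}. Otherwise $l$ is the partner of $i$, or $r$ contributes to $B_i$. In all cases $x_l\lesssim\Lambda x_i$, which gives the last estimate in~\eqref{eq:shape}. Together with Lemma~\ref{lem:div} and~\eqref{eq:basic}, it shows that all reactions have $S$-order at most $2$, and that those in $B_i$ have $S$-order at most $1$.

The part of $b_i$ that is quadratic in $x_S$ is therefore $\pi_i+x_iG_i'$, where $G_i'$ is the part of $G_i$ linear in $x_S$. The operator $L$ raises the degree in $x_S$ by at most one, and its degree-raising part is the derivation
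\[
D=\sum_{i\in S}(\pi_i+x_iG_i')\frac{\partial}{\partial x_i}.
\]
Since every polynomial closes, some power of $D$ kills each $x_i$. So for fixed real $y$ the flow of $D$ is polynomial in $t$. Its Jacobian determinant is a polynomial in $t$ with polynomial logarithmic derivative $\sum_iG_i'(x(t))$, whence $\sum_iG_i'=0$.

On a trajectory starting in the positive orthant, $x_i(t)\ge x_i(0)\exp\int_0^tG_i'$. Thus each polynomial $G_i'(x(t))$ is eventually nonpositive. As their sum is zero, they vanish identically. Setting $t=0$ gives $G_i'=0$, and the remaining claims follow.
\end{proof}

\subsection{Exclusion of fast relaxation}

\begin{lemma}\label{lem:fast}
At every stable point, $\Lambda$ is bounded.
\end{lemma}
\begin{proof}
Let $\cW$ be the smallest set that contains the $q_E$ and is closed under $L$ and under $\Delta_r$ for $r$ of $S$-order $0$. Fix $i\in S$. By~\eqref{eq:shape}, every $f\in\cW$ has $f^2\lesssim\Lambda^{n+1}x_i$. If $r$ has $S$-order $2$, then (S3) gives $(\Delta_rf)^2\lesssim\Lambda^{3n+1}/x_i$. By Lemma~\ref{lem:div} and (S2), $\Delta_rf=0$. Inductively, all elements of $\cW$ are affine in $x_S$. The $\R[y]$-module $\cM$ that they generate is $L$-invariant, by the product rule.

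For $u\in\R[y]^S$ put $\|u\|=\max_l|u_l|x_l$ and $\mathbb Au=A^{\mathsf T}u+Lu$. Then
\[
L(u\cdot x_S)\in u\cdot\pi+(\mathbb Au)\cdot x_S+\R[y],\qquad
\|A^{\mathsf T}u\|\lesssim\Lambda\|u\|,\qquad\|Lu\|\lesssim\|u\|.
\]
In particular $\nabla_SLF=\mathbb A\nabla_SF$ for $F\in\cM$, where $\nabla_S$ is the gradient in $x_S$.

Call $\varphi ff'$ a \emph{product} if $\varphi\in\R[y]$ and $f,f'\in\cW$. We claim that
\begin{equation}\label{eq:orbit}
L^kx_i=u_k\cdot x_S+\varphi_k+Q_k,\qquad \|u_k-(A^{\mathsf T})^ke_i\|\lesssim\Lambda^{k-1}x_i,
\end{equation}
where $u_k\in\R[y]^S$, $\varphi_k\in\R[y]$, and $Q_k$ is a sum of products that are each $\lesssim\Lambda^kx_i$.

This is clear for $k=0$. For the inductive step, $u_k\cdot\pi$ is a sum of products $\lesssim\Lambda^{k+1}x_i$ by~\eqref{eq:shape}. Next, $L(\varphi ff')$ consists of three products in which $L$ acts on one factor, and of terms $\lambda_r(\cdots)$ in which $\Delta_r$ acts on at least two factors. By (S3), every one of these is $\lesssim\varphi ff'$. A term of the second kind is a product if $r$ has $S$-order $0$, and is zero if $r$ has $S$-order $2$. If $r$ has $S$-order $1$, it is an $\R[y]$-multiple of some $x_l$ with $l\in S$, and we add it to $u_{k+1}\cdot x_S$. Thus $\|u_{k+1}-A^{\mathsf T}u_k\|\lesssim\Lambda^kx_i$, which proves~\eqref{eq:orbit}.

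Since $x_i$ closes, $\sum_{k\le d}m_kL^kx_i=0$ for some real $m_k$ with $m_d=1$. Take the part of degree one in $x_S$. For a product, this part has coefficient vector
\[
\varphi\,\big(f|_{x_S=0}\,\nabla_Sf'+f'|_{x_S=0}\,\nabla_Sf\big)\in\nabla_S\cM .
\]
So $u=\sum_km_ku_k$ equals $\nabla_SF$ for some $F\in\cM$. Since $F$ closes too, a monic polynomial in $\mathbb A$, of degree $d'$ say, annihilates $u$. Comparing leading terms with~\eqref{eq:orbit} yields
\[
\|(A^{\mathsf T})^{d+d'}e_i\|\lesssim\Lambda^{d+d'-1}x_i .
\]
Such an estimate holds for every $i\in S$. Hence the matrix $\hat A_{il}=A_{il}x_l/(\Lambda x_i)$ has bounded entries, and one of its powers has entries $\lesssim1/\Lambda$. If $\Lambda$ were unbounded, $\hat A$ would be nilpotent modulo the maximal ideal of $\cO$, and its trace would lie in that ideal. But in that case $\operatorname{tr}\hat A=\operatorname{tr}A/\Lambda\asymp1$.
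\end{proof}

\begin{proof}[Proof of (i)$\Rightarrow$(ii) in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fast} and~\eqref{eq:shape}, at every stable point all species of $S$ are comparable, $A(y)$ is bounded, and $q_E^2\lesssim x_i$. Now (C1) follows from~\eqref{eq:basic} and (S1). Theorem~\ref{thm:stable} shows that $A$ is constant, which is (C2).

The polynomial $L^kq_E$ is affine in $x_S$ with linear part $q_E\circ A^k$. Suppose that $r$ has a reactant $i\in S$ and $q_E(A^kv_r|_S)\ne0$. Then (S3) gives $\lambda_r\lesssim(L^kq_E)^2\lesssim x_i$, so $r$ has order $1$. This is (C3).
\end{proof}

\section{Application scenario 1: chemical reaction systems}

\begin{corollary}
For networks with rational rate constants, being closed is decidable in polynomial time.
\end{corollary}
\begin{proof}
Compute the blocks and check (C1). Falling factorial monomials are linearly independent, so (C2) is checked by collecting reactions with equal sources. Each $q_E$ is rational up to a scalar, and (C3) is linear algebra.
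\end{proof}

Rate constants are rarely known exactly. Call a list of reactions \emph{feedforward} if no reaction of order at least $2$ changes a species in the block of one of its reactants. This is the condition of~\cite{SS}, slightly relaxed so that a reaction may change species in several layers.

\begin{corollary}
A feedforward list of reactions is closed for all rate constants. Any other list is closed only for rate constants in a proper algebraic subset.
\end{corollary}
\begin{proof}
A feedforward network is a cascade without pair terms. Otherwise some $r$ of order at least $2$ has a reactant in a block $S$ and changes some $k\in S$. The total coefficient of the source $a_r$ in $b_k$ is a nonzero linear form in the rate constants. Where it does not vanish, (C2) requires a pair term on some $\{i,j\}\subseteq S$. The coefficients $\alpha,\beta,\gamma$ of the sources $2e_i$, $e_i+e_j$, $2e_j$ in $b_i$ are then nonzero and satisfy $\beta^2=4\alpha\gamma$. They are linear forms in disjoint sets of rate constants, so this equation is nontrivial.
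\end{proof}

\begin{remark}\label{rem:single}
For mass-conserving chemistry, Lemma~\ref{lem:rigid} also settles single observables. Suppose that a linear form $M$ with positive coefficients is not increased by any reaction of order at least $2$. Then $L(1+M)^k\le C_k(1+M)^k$ for all $k$. So the network is regular, and $P_tf=O(1+|x|^k)$ for $f$ of ordinary degree $k$ and $t\le1$. By Lemma~\ref{lem:rigid} and a dimension count, $f$ closes if and only if $L^jf$ has degree at most $k$ for all $j\le\binom{n+k}{k}$.
\end{remark}

\section{Application scenario 2: polymers in \KAP{}}

A \emph{chain model} is a \KAP{} model with one agent type, whose right site can bind to a left site and whose other sites carry only properties. Its rules change the properties of two adjacent agents, have rate $1$, and come with their inverses. States are disjoint unions of chains and rings. Only finitely many states are reachable from a given one, so chain models are regular.

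\begin{definition}
An observable $f$ has a \emph{finite description} if there are a polynomial vector field $F$ on some $\R^d$ and a polynomial $h$ with the following property. For each state $X$, some solution of $\dot u=F(u)$ satisfies $h(u(t))=P_tf(X)$ for all small $t\ge0$.
\end{definition}

The initial value $u(0)$ may depend on $X$ in any way. An observable that closes has a finite description with linear $F$.

\begin{theorem}\label{thm:kappa}
There is no algorithm that halts on all chain models, accepts the closed ones, and rejects those with an observable that has no finite description. In particular, being closed is undecidable for \KAP{}.
\end{theorem}

Danos and Oury~\cite{DO} proved a different property of \KAP{} models undecidable, namely the existence of an equilibrium. We use Hooper's theorem~\cite{Hooper}: it is undecidable whether a deterministic Turing machine is \emph{mortal}, that is, halts from every state on every infinite tape. We also use the familiar device of tape cells that point towards the head, as in~\cite{KO}.

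\begin{proof}
Given a machine, let each agent carry a tape symbol, a mark bit, and a control value. The control value is $\triangleright$, $\triangleleft$, or a machine state, in which case the agent is a \emph{head}. For each instruction $(\sigma,a)\mapsto(\sigma',a')$ and each symbol $c$, take the rules
\[
(\sigma,a)(\triangleleft,c)\rightleftharpoons(\triangleright,a')(\sigma',c)
\qquad\text{or}\qquad
(\triangleright,c)(\sigma,a)\rightleftharpoons(\sigma',c)(\triangleleft,a'),
\]
according to whether the head moves right or left. Marks are neither read nor changed.

Call a bond a \emph{wall} if its left agent is not $\triangleright$ and its right agent is not $\triangleleft$. No rule acts across a wall, creates one, or removes one. Cutting at walls leaves frozen pieces without heads, and segments $\triangleright\cdots\triangleright\,\sigma\,\triangleleft\cdots\triangleleft$. Segments evolve independently, by steps of the machine on a finite tape and by their reversals.

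\emph{If the machine is mortal, the model is closed.} By compactness, all runs have length at most some $B$. By determinism, all configurations in a communicating class of a segment run into the same terminal configuration. So the head stays within $2B$ cells of its initial position, and the CTMC of a segment belongs to a fixed finite list of finite chains. Bonds never change. The expected count of a pattern with $k$ agents is thus a sum of products of at most $k$ probabilities in these chains. It lies in a finite-dimensional space of exponential polynomials in $t$ that does not depend on the initial state. A single monic $m(d/dt)$ annihilates this space, and evaluation at $t=0$ gives $m(L)f=0$ for the pattern count $f$.

\emph{If the head can travel arbitrarily far, the number $f$ of marked heads has no finite description.} Given $k$, take a finite chain $X$ on which the head reaches a cell at distance $k$, and mark only that cell. Then $P_tf(X)>0$ for $t>0$, and it vanishes to order at least $k$ at $t=0$. For given $F$ and $h$, however, the ideals generated by the first $j$ Lie derivatives of $h$ along $F$ stabilize as $j$ grows (compare~\cite{NY}). So a function $h(u(t))$ that vanishes to sufficiently high order vanishes identically.

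Now suppose the algorithm existed. If it rejects, the machine is not mortal. If it accepts, the travel of the head is bounded, so the machine is either mortal or has a periodic run on a finite tape. Both alternatives are semi-decidable, the first by searching for $B$. This would decide mortality.
\end{proof}

\section{Conclusion and outlook}

With finitely many species, all moments close exactly for cascades. With polymers, the same property is undecidable, already for reversible local rules that never change a bond. So the search procedures of~\cite{DHHS,FJKM} cannot be turned into decision procedures on any class that contains the chain models.

Three questions are not settled here. We do not know whether regularity follows from the algebraic condition that every polynomial closes. Theorem~\ref{thm:main} concerns all of $\N^n$, whereas on a single conservation class further networks close~\cite{SS}. Finally, we do not know whether closure of a single observable is decidable for networks outside the scope of Remark~\ref{rem:single}.

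\appendix
\section{Proof of Theorem~\ref{thm:stable}}\label{app:stable}

Let $g$ be a nonconstant polynomial. We start the chain at a large state, reweight its occupation measure by a polynomial, and find approximately stable states under the new measure. The scale is a parameter $N\to\infty$. We put $\ell=\log N$, and positive constants $C,c$ do not depend on $N$. Write
\[
\Gamma(f,f')=\sum_r\lambda_r\,\Delta_rf\,\Delta_rf'=L(ff')-fLf'-f'Lf,\qquad \Gamma(f)=\Gamma(f,f),
\]
with a sum over components for vectors.

\subsection{The weighted occupation measure}

Fix a basis of the span $V$ of the jumps. Following H\"ormander~\cite{Hormander}, put $\tilde f=\sum_\alpha(\partial^\alpha f)^2$, summed over all derivatives along this basis, including $f$ itself. Taylor's formula gives $\tilde f(x+v)\le C\tilde f(x)$ for fixed $v\in V$. We also have $\tilde f_1\tilde f_2\le C\,\widetilde{f_1f_2}$, by compactness of unit spheres in spaces of polynomials of bounded degree.

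Fix a finite set $\cF$ of nonzero polynomials containing $g$ and all $x_i$. Put
\[
F=\prod_{f\in\cF}f,\qquad \cH=\{\tilde f,\ \tilde f+f^2: f\in\cF\}.
\]

\paragraph{The initial state.} Use the weighted degree of Lemma~\ref{lem:pos} on $U$, and give the species of $S$ weight $1$. Each $f\in\cF$ has a nonzero derivative $\partial^\alpha f$ that is constant along $V$. Choose a point $\zeta$ at which the top-degree parts of all species are positive, and those of $g$ and of these derivatives are nonzero. Let $z$ be a nearest lattice point to the point with weighted coordinates $\zeta_kN^{w_k}$. Then $z_i\ge cN^{\deg x_i}$ and $\tilde g(z)\ge cN^2$. The chain started at $z$ stays in $z+V$, and on this set $h\ge c$ for all $h\in\cH$.

\paragraph{The measure.} Define $\mu(k)=\int_0^\infty e^{-st}P_tk(z)\,dt$. Only finitely many functions $k$, all of polynomial growth, will be integrated. Since the network is closed, we can fix $s$ so large that these integrals converge. Then $\mu(|k|)\le CN^D$, with $D$ depending on $k$ but not on $s$, so $s$ may be chosen last. Dynkin's formula gives
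\begin{equation}\label{eq:dynkin}
\mu(Lk)=s\mu(k)-k(z).
\end{equation}
For $k\ge0$ we have $\mu(P_tk)\le e^{st}\mu(k)$. Let $T$ be a polynomial vector, and apply Lemma~\ref{lem:rigid} and Jensen's inequality to $T$ and to $|T|^2$. As $\Gamma(T)=L|T|^2-2T\cdot LT$, we obtain
\begin{equation}\label{eq:energy}
|T(z)|^2+\mu(|LT|^2)+\mu(\Gamma(T))\le C\mu(|T|^2).
\end{equation}

\paragraph{The weight.} Let $Y=\prod_{j\in U}x_j$ and
\[
K_0=\tilde F\,\prod_r\lambda_r\prod_{h\in\cH}h^3,\qquad K=K_0\,\tilde g^{\,m}\,Y^{m'},
\]
with integers $m,m'$ to be chosen in Step 2. Let $\nu$ be the probability measure proportional to $K^2\mu$. Note that $K\ge0$ on $\N^n$ and $K_0(z)\ge c$.

\subsection{Construction of the stable point}

\paragraph{Step 1: the polynomials in $\cH$ vary slowly.} Put $\delta_{hr}=\Delta_rh/h$. These quantities stay in a compact subset of $(-1,\infty)$. Define
\[
u=\big(1,(Lh/h)_h,(\lambda_r\delta_{hr}^2)_{h,r}\big),\qquad R=|u|,\qquad
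T=K\,u\otimes\big(1,(\delta_{hr})_{h,r}\big),\qquad H=|T|^2 .
\]
We claim that $\nu(R)\le C\ell^4$. The vector $T$ is polynomial, and $H$ is within constant factors of $K^2R^2$. Write $\langle k\rangle=\mu(Hk)/\mu(H)$ and $Z=\langle R\rangle$.

For $h\in\cH$ let $\psi=\log h$, $\gamma=\Gamma(\psi)$ and
\[
\alpha=L\psi=\frac{Lh}{h}-\sum_r\lambda_r\delta_{hr}^2\cdot\frac{\delta_{hr}-\log(1+\delta_{hr})}{\delta_{hr}^2}.
\]
The last quotient is a smooth function of $\delta_{hr}$. Hence $R$ is within constant factors of $1+\sum_h(|\alpha|+\gamma)$.

Both $u/|u|$ and the $\delta_{hr}$ are smooth functions of $T/|T|$ on a neighbourhood of the closure of its range: normalize the first column of $T$, and project the other columns onto it. After a cutoff, we can therefore write $H\alpha/R=\Phi(T)$, where $\Phi$ is positively homogeneous of degree $2$ and smooth away from $0$. Such a function has a Lipschitz gradient. So both $M=H\alpha/R$ and $M=H$ satisfy
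\[
|M|\le CH,\qquad |LM|\le C\big(|T||LT|+\Gamma(T)\big),\qquad
|\Delta_rM|\le C\big(|T||\Delta_rT|+|\Delta_rT|^2\big).
\]
The jumps of $\psi$ are bounded. Thus, for $j=1,2$,
\[
|\Gamma(M,\psi^j)|\le C(1+|\psi|)^{j-1}\big(\sqrt{H\gamma\,\Gamma(T)}+\Gamma(T)\big).
\]
Factors of $\psi$ cost only factors of $\ell$. Indeed, for $k\ge0$ of polynomial growth, splitting at $|x|=N^B$ with $B$ large gives $\mu(k|\psi|^j)\le C\ell^j\mu(k)+1$, and $\mu(H)\ge c$ by~\eqref{eq:energy}.

Apply~\eqref{eq:dynkin} to $M\psi^j$, and expand $L(M\psi^j)=ML(\psi^j)+\psi^jLM+\Gamma(M,\psi^j)$. By~\eqref{eq:energy} and Cauchy--Schwarz,
\[
|\mu(ML(\psi^j))|\le C(\ell^j+\ell^{j-1}Z^{1/2})\,\mu(H).
\]
Take first $j=1$ and $M=H\alpha/R$. Then take $j=2$ and $M=H$, using $L(\psi^2)=2\psi\alpha+\gamma$. This yields
\[
\langle\alpha^2/R\rangle\le C(\ell+Z^{1/2}),\qquad
\langle\gamma\rangle\le C\big(\ell^2+\ell Z^{1/2}+\ell\langle|\alpha|\rangle\big).
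\]
Moreover $\langle|\alpha|\rangle^2\le\langle\alpha^2/R\rangle Z$. Summing over $h$ gives $Z\le C(\ell^2+\ell^{3/2}Z^{1/2}+\ell Z^{3/4})$, so $Z\le C\ell^4$. In terms of $\nu$ this reads $\nu(R^3)\le C\ell^4\nu(R^2)$, and H\"older's inequality proves the claim. In particular, $R\le\ell^5$ with $\nu$-probability $1-o(1)$.

\paragraph{Step 2: all counts are large.} Let $w=\deg Y$. By~\eqref{eq:energy}, $\mu(K^2)\ge cN^{4m+2m'w}$. By~\eqref{eq:mom} for the cascade $U$, $\mu(Y^{4m'})\le CN^{4m'w}$. So the set $\{\tilde g\le N\}$ contributes at most $CN^{2m+2m'w}\mu(K_0^4)^{1/2}$ to $\mu(K^2)$. Choose $m$, independently of $m'$, so that this is $o(\mu(K^2))$.

If $U\ne\varnothing$, the set $\{Y\le N^{w-1/4}\}$ contributes at most $N^{2m'w-m'/2}\mu(K_0^2\tilde g^{2m})$. This is negligible for large $m'$. Let $\rho$ be the function in~\eqref{eq:mom} for $U$. The set $\{\rho\ge N^{1+1/(4w)}\}$ is also negligible, by Cauchy--Schwarz and~\eqref{eq:mom} with a large exponent. Since $x_j\le C\rho^{\deg x_j}$ for $j\in U$, outside these two sets all counts in $U$ are at least $cN^{1/2}$.

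On the support of $\nu$ every reaction is enabled. If $r$ changes $i$, then $|\delta_{hr}|\ge c/(1+x_i)$ there for $h=\tilde x_i$. Where $R\le\ell^5$, it follows that $1+x_j\le C\ell^5(1+x_i)^2$ along every edge $j\to i$. Where $\tilde g>N$, some count exceeds a fixed positive power of $N$, and every species has a path to all of $S$. So with $\nu$-probability $1-o(1)$ we have $\tilde g>N$ and $x_i\ge N^c$ for all $i$.

\paragraph{Step 3: no polynomial in $\cF$ is accidentally small.} Put $K'=K/\tilde F$. Where all counts are at least $N^c$, we have $\lambda_r\ge c$ and $K'(x+v_r)\ge cK'(x)$. For any polynomial $k$, this gives
\[
K'^2\,k(\cdot+v_r)^2\le C\big((K'k)^2+\Gamma(K'k)\big)
\]
at those states. If $|k|\le C\tilde F$, then~\eqref{eq:energy} and Step 2 imply
\[
\mu\big(K'^2k(\cdot+v_r)^2\big)\le C\mu(K'^2k^2)+o(\mu(K^2)).
\]
Iterate this, starting from $k=F^2$. Finitely many translates of $F$ by sums of jumps span all its derivatives along $V$, because $\partial_r=\log(1+\Delta_r)$. Hence $\mu(K^2)\le C\mu(K'^2F^4)+o(\mu(K^2))$, that is, $\nu(F^4/\tilde F^2)\ge c$.

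Since $F^2\le\tilde F$, the inequality $F^2\ge c\tilde F$ holds with $\nu$-probability bounded away from zero. It implies $\prod_ff^2\ge c\prod_f\tilde f$, and therefore $f^2\ge c\tilde f$ for each $f\in\cF$.

\paragraph{Step 4: passage to the limit.} The events of Steps 1--3 intersect for large $N$. Take $N$ large enough and $\omega_\cF=\ell^6\ge2$. We obtain a state $x_\cF$ at which, for all $f\in\cF$ and $h\in\cH$,
\[
x_i,\,|g|\ge\omega_\cF^{|\cF|},\qquad 1,\,\tilde f\le\omega_\cF f^2,\qquad
|Lh|\le\omega_\cF h,\qquad\Gamma(h)\le\omega_\cF h^2 .
\]
Choose an ultrafilter on the finite sets $\cF$ that contains $\{\cF:f\in\cF\}$ for every nonzero $f$. Let $\mathbb F$ be the corresponding ultrapower of $\R$. Let $x^*$ and $\omega$ be the classes of $(x_\cF)$ and $(\omega_\cF)$, and let $\cO$ consist of the elements whose absolute value is at most some power of $\omega$.

Then $g$ is unbounded, (S1) and (S2) hold, and $f^2\asymp\tilde f$ for every $f$. Writing $f^2=(\tilde f+f^2)-\tilde f$ gives
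\[
L(f^2)\lesssim f^2,\qquad\lambda_r\big(\Delta_r(f^2)\big)^2\lesssim f^4 .
\]
Now $\Delta_r(f^2)=f_1\Delta_rf$ with $f_1=(2+\Delta_r)f$. Since $\Delta_r$ is locally nilpotent, $f$ is a linear combination of derivatives of $f_1$ along $V$. Hence $f^2\lesssim\tilde f_1\asymp f_1^2$, and so $\lambda_r(\Delta_rf)^2\lesssim f^2$. Finally $2fLf=L(f^2)-\Gamma(f)\lesssim f^2$. This proves (S3). \qed

\end{document}
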